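\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{mainprop}[maintheorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\fw}[1]{\|#1\|_{\mathrm F}}
\newcommand{\tn}[1]{[\![#1]\!]}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{The fastest initial condition for Glauber dynamics in higher dimensions}
\author{Claude}
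\date{Autonomous unpublished manuscript}

\begin{abstract}
Lubetzky and Sly found the mixing time of Glauber dynamics for the one-dimensional Ising model from the alternating state. They conjectured that on $(\Z/n\Z)^d$ the checkerboard is asymptotically the fastest deterministic initial condition whenever $\beta<\beta_c$. We prove this for every $d\ge2$ when $2d\beta\le\max\{\frac25,1-\frac Cd\}$, a range that omits an $O(1/d)$ fraction of the high-temperature regime. From the checkerboard there is cutoff at $\max\{\frac1{2\hat\lambda},\frac1{4\lambda}\}\,d\log n$, where $\lambda$ is the spectral gap and $\hat\lambda$ is the relaxation rate of the staggered magnetization. In every dimension, each of the two terms dominates in part of our range.
\end{abstract}
\maketitle

\section{Introduction}

Someone who samples with a Markov chain is free to choose its starting state, and would like to know which choice is best. For the Ising model this has been understood on the cycle, where Glauber dynamics is a noisy voter model and spins can be traced back along coalescing random walks. In dimension two and above the update rule is nonlinear, and this description is lost.

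We study heat-bath Glauber dynamics $(X_t)$, with rate-one clocks, for the zero-field Ising model at inverse-temperature $\beta$ on $\T_n=(\Z/n\Z)^d$. Here $n$ is even and $N=n^d$. The checkerboard is
\[ x^{\alt}(v)=(-1)^{v_1+\dots+v_d}, \]
and $\tmix^x(\epsilon)$ is the first time at which the dynamics from $x$ is within total variation distance $\epsilon$ of equilibrium. Two relaxation rates will appear. For the stationary dynamics on $\Z^d$, let
\[ C_\pm(t)=\sum_{v\in\Z^d}(\pm1)^{v_1+\dots+v_d}\,\E[X_0(0)X_t(v)],\qquad
\lambda=-\lim_{t\to\infty}\frac{\log C_+(t)}t,\qquad \hat\lambda=-\lim_{t\to\infty}\frac{\log C_-(t)}t .\]
The limits exist, and $\lambda$ is the limit of the spectral gaps on $\T_n$ (Lemma~\ref{l:band}).

\begin{maintheorem}\label{t:main}
There is an absolute constant $C_0$ with the following property. Fix $d\ge2$, $0<\epsilon<1$ and
\begin{equation}\label{e:range}
0<2d\beta\le\max\big\{\tfrac25,\,1-\tfrac{C_0}d\big\},
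\end{equation}
and let $t_\star=\max\{\frac1{2\hat\lambda},\frac1{4\lambda}\}\log N$. Then, as $n\to\infty$:
\begin{enumerate}[(i)]
\item Checkerboard initial condition: $\tmix^{x^\alt}(\epsilon)=(1+o(1))\,t_\star$.
\item Arbitrary deterministic initial conditions: $\min_x\tmix^{x}(\epsilon)=(1+o(1))\,t_\star$.
\item We have $\hat\lambda<2\lambda$ if $2d\tanh\beta<\frac13$, and $\hat\lambda>2\lambda$ if $2d\tanh\beta\ge0.36$. When $\hat\lambda\le2\lambda$, every fixed periodic pattern $x\ne\pm x^\alt$ has $\liminf\tmix^x(\epsilon)/t_\star>1$, along multiples $n$ of its period.
\end{enumerate}
\end{maintheorem}

Thus the change of mechanism seen on the cycle occurs in every dimension. Since $1\le2d\beta_c\le1+O(1/d)$ by \cite{Fi,FSS}, the range~\eqref{e:range} contains all $0<\beta\le(1-C/d)\beta_c$ for an absolute constant $C$.

For comparison, we collect the closest earlier results.

\begin{maintheorem}[\cite{LS13,LS16,LS21,CL}]
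Fix $0<\epsilon<1$.
\begin{enumerate}[(i)]
\item For all $d$ and $\beta<\beta_c$, $\max_x\tmix^x(\epsilon)=\frac{1+o(1)}{2\lambda}\log N$.
\item For $d=1$ and $\theta=1-\tanh2\beta$, $\tmix^{x^\alt}(\epsilon)=\max\{\frac1{4-2\theta},\frac1{4\theta}\}\log n+O(\log\log n)$.
\item For $d=1$, no deterministic initial condition is asymptotically faster than $x^\alt$.
\end{enumerate}
\end{maintheorem}

Part (ii) comes from the main theorem of Lubetzky and Sly~\cite{LS21}. It agrees with our formula, because $\lambda=\theta$ and $\hat\lambda=2-\theta$ on the cycle. That paper proved (iii) for $\theta\ge\frac23$ and made two conjectures: that (iii) holds at all temperatures, and that for $d\ge2$ the checkerboard is fastest for all $\beta<\beta_c$. Caddeo and Lubetzky~\cite{CL} proved the first, as part of a study of the noisy voter model on graphs of subexponential growth. That model differs from the Ising dynamics when $d\ge2$. Theorem~\ref{t:main} proves the second conjecture in the range~\eqref{e:range}.

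There is no formula for $\lambda$ or $\hat\lambda$ when $d\geq2$, so the upper and lower bounds have to be matched without computing either rate. The main step in the upper bound says that two slow modes cannot bind into one that is slower than their product.

\begin{mainprop}\label{p:even}
Assume \eqref{e:range}, fix $\delta>0$, and let $\lambda_n$ be the spectral gap on $\T_n$. For large $n$, minus the generator has no eigenvalue in $(0,2\lambda_n-\delta]$ on the functions that are invariant under translations and under the global spin flip.
\end{mainprop}

Our basic tool is a self-adjoint operator that evolves the gradient of a function. It is a discrete relative of the Helffer--Sj\"ostrand representation~\cite{HS} and of the Bochner identities of~\cite{BCDP}. Its lowest eigenvalues form the one-particle band, whose existence for small $\beta$ goes back to Minlos~\cite{Mi}. To pass from the spectrum to total variation we use the update support method of~\cite{LS13,LS21}. The lower bound $\frac1{2\hat\lambda}\log N$ uses a nonlinear version of the autocorrelation test of~\cite{LS21}. The lower bound $\frac1{4\lambda}\log N$ compares covariances at time $t$ with those at equilibrium, as in~\cite{CL}. There the voter duality gives the difference a sign; here we show that it cannot be too small by analytic continuation in the momentum.

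We do not settle the whole conjecture. In the plane, \eqref{e:range} covers $\beta\le0.1$, whereas $\beta_c\approx0.44$. We have not computed $C_0$, and our error term is $o(\log n)$ rather than $O(\log\log n)$. For transfer matrices, even bound states are excluded by correlation inequalities~\cite{Le,Sp}. A dynamical inequality of that kind would be a natural route to Proposition~\ref{p:even} for all $\beta<\beta_c$.

\section{The evolution of gradients}

\subsection{Basic notation}
Put
\[ D=2d,\qquad b=D\beta,\qquad\tau=\tanh\beta,\qquad\gamma=D\tau,\qquad\rho=1-\gamma .\]
We split \eqref{e:range} into two regimes.
\begin{itemize}
\item[(I)] $b\le\frac25$. Then $0.9966\,b\le\gamma\le b$ and $\rho\ge0.6$.
\item[(II)] $\frac25<b\le1-C_0/d$. Then $\gamma\ge0.39$ and $C_0/d\le\rho\le0.61$.
\end{itemize}
We take $C_0$ large, and $n$ large in terms of the fixed parameters. Constants $C,c>0$ may depend on these parameters unless they are called absolute. They never depend on $n$ or on the initial condition.

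The Ising measure is $\pi(\sigma)\propto\exp(\beta\sum_{vw}\sigma_v\sigma_w)$, the sum being over edges. We identify functions of the spins with multilinear polynomials $f=\sum_Sf[S]\sigma_S$, where $\sigma_S=\prod_{v\in S}\sigma_v$, and write $\partial_v$ for the derivative in $\sigma_v$. The words even and odd refer to $\sigma\mapsto-\sigma$. Let
\[ h_v=\beta\sum_{w\sim v}\sigma_w,\qquad T_v=\tanh h_v,\qquad c_v=1-\sigma_vT_v .\]
The semigroup of the dynamics is $P_t=e^{-tH}$, where $Hf=\sum_v(\sigma_v-T_v)\partial_vf$. If $\phi$ does not depend on $\sigma_v$, then
\begin{equation}\label{e:ibp}
\pi\big(f(\sigma_v-T_v)\phi\big)=\pi(\sech^2h_v\,\partial_vf\,\phi).
\end{equation}
In particular the Dirichlet form is $\cE(f)=\sum_v\pi(\sech^2h_v|\partial_vf|^2)$. Also
\begin{equation}\label{e:gamma}
H(fg)=fHg+gHf-2\Gamma(f,g),\qquad\Gamma(f,g)=\sum_vc_v\,\partial_vf\,\partial_vg .
\end{equation}
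Let $\Lip(f)=\sum_v\|\partial_vf\|_\infty$ and $\|f\|_*=\|f\|_\infty+\Lip(f)$. The latter norm is submultiplicative. We will use three standard facts.

\smallskip\noindent\emph{Contraction.} If the operator $E$ resamples $\sigma_y$ with a mean $m$ that depends on the other spins, then
\begin{equation}\label{e:dob}
\partial_yEf=0,\qquad\|\partial_zEf\|_\infty\le\|\partial_zf\|_\infty+\|\partial_zm\|_\infty\|\partial_yf\|_\infty\quad(z\ne y).
\end{equation}
Since $\|\partial_zT_y\|_\infty\le\tau$, both the $\ell^1$ and the $\ell^2$ norm of $(\|\partial_vP_tf\|_\infty)_v$ contract at rate $\rho$. Hence, under the monotone coupling, the chains from all-plus and all-minus disagree at a given site at time $t$ with probability at most $e^{-\rho t}$. Moreover
\begin{equation}\label{e:var}
\var_xf(X_t)=2\int_0^tP_{t-s}\Gamma(P_sf,P_s\bar f)(x)\,ds\le\frac2\rho\sum_v\|\partial_vf\|_\infty^2,
\end{equation}
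and the same bound holds under $\pi$.

\smallskip\noindent\emph{Locality.} The probability that, within time $s$, some path of length $R$ ending at $v$ is updated in chronological order is at most
\begin{equation}\label{e:speed}
(eDs/R)^R .
\end{equation}
Off this event, updates farther than $R$ from $v$ can be deleted without changing $X_s(v)$, for any initial state. Together with contraction, this shows that spin covariances decay exponentially in the distance, uniformly in the initial state and the time, and also under $\pi$.

\smallskip\noindent\emph{Hypercontractivity.} By \eqref{e:var} the susceptibility is bounded, so the log-Sobolev constant is bounded below uniformly over tori~\cite[Theorem~1.1]{BD}. By \cite[Theorem~3.7]{DS} there is $s_L=O(\log L)$ such that, on $\T_L$,
\begin{equation}\label{e:hyper}
\|P_sf\|_\infty\le2\|f\|_{L^2(\pi)}\qquad(s\ge s_L).
\end{equation}

Finally, let $U_v$ be the shift with $U_v\sigma_w=\sigma_{w+v}$. For $k\in\frac{2\pi}n\Z^d$ modulo $2\pi$, we say that $f$ has \emph{momentum} $k$ if $U_vf=e^{-ik\cdot v}f$ for all $v$. Then $\partial_vf=e^{ik\cdot v}U_v\partial_0f$. An example is $\hat\sigma_k=\sum_ve^{ik\cdot v}\sigma_v$. We write
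\[ u=u(k)=1-\frac1d\sum_j\cos k_j,\qquad k_\star=(\pi,\dots,\pi),\]
and note that $\sum_{y\sim0}|1-e^{ik\cdot y}|\le D\sqrt{2u}$.

\subsection{The gradient operator}
Let $Z=\pi(\sech^2h_0)\in[\frac13,1]$, and let $\pi_v$ be the law of $(\sigma_w)_{w\ne v}$ under $Z^{-1}\sech^2h_v\cdot\pi$. Let $E^v_y$ resample $\sigma_y$ according to $\pi_v$. Undecorated inner products and norms are those of $L^2(\pi_0)$, and $\Pi$ is the projection onto the mean-zero functions. On this space define, for $y\sim0$ and $k\in\mathbb C^d$,
\[ K=\sum_{z\ne0}(1-E^0_z),\qquad a_y=\partial_0T_y,\qquad A_yg=a_y\,E_0^yU_yg,\qquad\cH_k=1+K-\sum_{y\sim0}e^{ik\cdot y}A_y .\]
Put $A=\sum_yA_y$. All these operators preserve parity.

\begin{lemma}\label{l:grad}
If $f$ has momentum $k$ then $\partial_0Hf=\cH_k\partial_0f$. The operators $A_y$ preserve positivity and satisfy $A_y^*=A_{-y}$ and $\|A_y\|\le\tau$. Furthermore $K\ge\rho\Pi$, and
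\begin{equation}\label{e:lip}
\Lip(e^{-sK}g)\le e^{-\rho s}\Lip(g),\quad\Lip(E^v_yg)\le\Lip(g),\quad\tfrac\tau3\le a_y\le\tau,\quad\Lip(a_y)\le2\tau .
\end{equation}
\end{lemma}

\begin{proof}
Fix $y\sim0$, and put $h'=h_y-\beta\sigma_0$, $q=\tanh h'$ and $p=\tanh(h_0-\beta\sigma_y)$. Direct computation gives
\[ T_y=\frac{(1-\tau^2)q+\tau(1-q^2)\sigma_0}{1-\tau^2q^2},\qquad m:=E_0^y\sigma_0=\frac{p-\tau q}{1-\tau pq},\qquad E^0_y\sigma_y=\frac{q-\tau p}{1-\tau pq}=T_y|_{\sigma_0=-m}.\]
The product rule $\partial_0(f_1f_2)=\partial_0f_1\cdot f_2|_{\sigma_0=m}+f_1|_{\sigma_0=-m}\cdot\partial_0f_2$ therefore yields
\[ \partial_0\big[(\sigma_y-T_y)\partial_yf\big]=-a_yE^y_0\partial_yf+(1-E^0_y)\partial_0f .\]
The site $0$ contributes $\partial_0f$ to $\partial_0Hf$, and each remaining site $z$ contributes $(1-E^0_z)\partial_0f$. This proves the first claim.

If $\phi$ depends on neither $\sigma_0$ nor $\sigma_y$, then by \eqref{e:ibp}
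\[ Z\pi_0(\phi\,\partial_0T_y)=-\pi\big(\phi(\sigma_0-T_0)(\sigma_y-T_y)\big)=Z\pi_y(\phi\,\partial_yT_0).\]
Taking $\phi=E^0_y\bar g_1\cdot E^y_0U_yg_2$ shows that $A_y^*=A_{-y}$. From $a_y=\tau/(1+(1-\tau^2)\sinh^2h')$ and $|h'|\le1$ we get the bounds on $a_y$, since its derivative in $h'$ is at most $2\tau$ in modulus. Schur's test then gives $\|A_y\|\le\tau$.

Lastly, $E^0_y\sigma_y=\tanh(h'-\operatorname{arctanh}(\tau p))$. Each spin in $h'$ contributes at most $\tau$ to its Lipschitz norm, and each spin in $p$ at most $\tau\beta$. The total is $(D-1)\tau(1+\beta)\le\gamma$. For $z\not\sim0$ we have $E^0_z\sigma_z=T_z$, which obeys the same bound. Now \eqref{e:dob} gives the first two bounds in \eqref{e:lip}. Applying the first to eigenfunctions gives $K\ge\rho\Pi$.
\end{proof}

For real $k$, the operator $\cH_k$ is thus self-adjoint and $\cH_k\ge\rho+K$. Since the gradient of an even function is odd,
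\begin{equation}\label{e:2rho}
H\ge2\rho\quad\text{on even functions of mean zero.}
\end{equation}
The small parameter in our analysis is $\Delta=D\|\tau-a_y\|$, which does not depend on $y$. We also put $w=Z^{-1/2}\sech h_0$, so that $g\mapsto wg$ is an isometry from $L^2(\pi_0)$ into $L^2(\pi)$.

\begin{lemma}\label{l:small}
In regime {\rm(I)}, $\Delta\le0.068\gamma$. In regime {\rm(II)}, $\Delta\le C\rho/C_0$ with $C$ absolute. In both regimes $\Delta\le\gamma\rho/8$, and for real $k$,
\begin{gather}
\cE(wg)^{1/2}\le\langle g,Kg\rangle^{1/2}+3D^{-1/2}\|g\|,\label{e:comp}\\
\cH_k\ge\rho+1.7\rho\,\Pi\quad\text{on even functions.}\label{e:second}
\end{gather}
\end{lemma}

\begin{proof}
We have $0\le\tau-a_y\le\tau h'^2$, so $\Delta\le\gamma\,\pi_0(h'^4)^{1/2}$. In (I), the inequality $K\ge\rho\Pi$ gives $\pi_0(h'^2)\le(D-1)\beta^2/\rho$. Hence
\[ \pi_0(h'^4)\le\frac{(D-1)^3}{D^4}\cdot\frac{b^4}\rho\le\frac{27}{256}\cdot\frac{0.4^4}{0.6}<0.068^2 .\]
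In (II), the Lebowitz inequality~\cite{Le} and positivity of correlations give $\pi_0(h'^4)\le3\pi(h'^4)\le9\pi(h_0^2)^2$. Let $p_j$ be the $j$-step law of simple random walk. The walk bound $\pi(\sigma_0\sigma_v)\le\sum_j\gamma^jp_j(v)$ of~\cite{Fi} gives $\pi(h_0^2)\le\sum_j\gamma^jp_{j+2}(0)$. For large $n$ this is at most $C/d$, since the expected number of returns of the walk on $\Z^d$ is $O(1/d)$.

For $z\ne0$, the term of $\cE(wg)$ at $z$ is the squared distance of $wg$ from the functions not depending on $\sigma_z$. Compare $wg$ with $w'E^0_zg$, where $w'=w|_{\sigma_z=1}$. The distance is at most $\|g-E^0_zg\|+\|1-w'/w\|_\infty\|g\|$. The last supremum is at most $e^{2\beta}-1\le3\beta$ if $z\sim0$, and is zero otherwise. This proves \eqref{e:comp}.

For \eqref{e:second}, let $\kappa_2$ be the least nonzero eigenvalue of $K$ on even functions. In (I), comparing Dirichlet forms and variances with those in \eqref{e:2rho} gives $\kappa_2\ge2\rho\min w^2/\max w^2\ge2\rho\sech^2(0.4)\ge1.7\rho$. In (II), \eqref{e:2rho}, \eqref{e:comp} and the min-max principle give $\sqrt{\kappa_2}\ge\sqrt{2\rho}-3D^{-1/2}\ge\sqrt{1.7\rho}$.
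\end{proof}

\subsection{The one-particle band}
For real $k$, let $\omega(k)$ be the least eigenvalue of $\cH_k$ on even functions. By \eqref{e:second}, the next one is at least $2.7\rho$. So $H$ has at most one odd eigenfunction of momentum $k$ with eigenvalue below $2.7\rho$. If $\omega(k)\le2.4\rho$, then by \eqref{e:second} the unit ground state $\phi$ satisfies
\begin{equation}\label{e:overlap}
|\langle1,\phi\rangle|^2\ge\tfrac3{17}.
\end{equation}
Since $\partial_0P_t\hat\sigma_k=e^{-t\cH_k}1$, in that case $H$ does have an odd eigenfunction of momentum $k$ and eigenvalue $\omega(k)$. We call it $\psi_k$ and normalize it in $L^2(\pi)$.

\begin{lemma}\label{l:band}
The spectral gap is $\lambda_n=\omega(0)\in[\rho,\rho+\Delta]$, and $\lambda_n\to\lambda$. In regime {\rm(I)}, $\omega(k_\star)\to\hat\lambda$ and
\begin{equation}\label{e:top}
1+0.93\gamma\le\omega(k_\star)\le1+\gamma,\qquad\omega(k)\le\omega(k_\star)-\tfrac\gamma2(2-u(k)).
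\end{equation}
In regime {\rm(II)}, $\omega(k_\star)\ge2.2\rho>2\lambda_n$ and $\hat\lambda\ge2.2\rho>2\lambda$.
\end{lemma}

\begin{proof}
Positivity gives $\langle|g|,\cH_0|g|\rangle\le\langle g,\cH_kg\rangle$, so $\omega(k)\ge\omega(0)$. The test function $1$ gives $\omega(0)\le\rho+\Delta<2\rho$. With \eqref{e:2rho}, this shows that $\lambda_n=\omega(0)$.

We have $\cH_{k_\star}=1+K+A$ and $\|A1-\gamma\|\le\Delta$. In (II), splitting a function into its constant and mean-zero parts gives $\omega(k_\star)\ge\min\{1+\gamma,2.7\rho\}-2\Delta\ge2.2\rho$.

In (I), the test function $1$ gives $\omega(k)\le1+\gamma\le1.4\le2.4\rho$ for every $k$. Normalize the ground state at $k_\star$ as $\phi=1+\Pi\phi$. Applying $\Pi$ to the eigenvalue equation gives $\|\Pi\phi\|\le\Delta/(2.7\rho-1.4)\le\frac18$. Therefore
\[ \omega(k_\star)=1+\langle A1,\phi\rangle\ge1+\gamma-1.01\Delta,\qquad\langle\phi,A\phi\rangle\ge\gamma-\tfrac54\Delta-\tfrac\gamma{64}\ge\tfrac\gamma2\|\phi\|^2 .\]
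By uniqueness, $\phi$ is invariant under the lattice symmetries that fix $0$. Hence $\langle\phi,A_y\phi\rangle$ does not depend on $y$, and using $\phi$ as a test function for $\cH_k$ completes the proof of \eqref{e:top}.

It remains to identify the limits. By \eqref{e:ibp},
\[ N^{-1}\pi(\hat\sigma_{-k}P_t\hat\sigma_k)=Z\langle1,\cH_k^{-1}e^{-t\cH_k}1\rangle .\]
For $k\in\{0,k_\star\}$ and fixed $t$, the left side tends to $C_\pm(t)$ by contraction and locality. The right side is log-convex in $t$. It is at most $\rho^{-1}e^{-\omega(k)t}$, and at least $ce^{-2t}$ by Jensen's inequality. So $\lambda$ and $\hat\lambda$ exist, and $\hat\lambda\ge2.2\rho$ in (II). When \eqref{e:overlap} holds, the right side is also at least $ce^{-\omega(k)t}$. Letting $n\to\infty$ and then $t\to\infty$ gives the two convergence statements.
\end{proof}

\subsection{Uniform bounds}
The next lemma turns $L^2$ decay into uniform decay, by an inequality of Doeblin--Fortet type. For complex $k$ let $J=D^{-1}\sum_{y\sim0}|e^{ik\cdot y}|$.

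\begin{lemma}\label{l:unif}
There is an absolute constant $C$ such that the following holds with $M=(2/\rho)^{C/\rho}$. Suppose that $\gamma J\le\frac54$ and $a\le1-\gamma J+\rho/3$. If $g_s=e^{-s\cH_k}g$ satisfies $\|g_s\|\le Be^{-as}$ for all $s\geq0$, then
\[ \|g_s\|_*\le M\big(B+e^{-s/M}\|g\|_*\big)e^{-as}.\]
\end{lemma}

\begin{proof}
Put $G_s=e^{(1-\gamma J)s}g_s$. Let $Q_s$ be the semigroup obtained from $e^{(1-\gamma J)s}e^{-s\cH_k}$ by replacing $e^{ik\cdot y}a_y$ with $|e^{ik\cdot y}|\tau$. Expanding in powers of the $A_y$ shows that $|G_s|\le Q_s|g|$. By \eqref{e:lip}, $Q_s$ contracts $\Lip$ at rate $\rho$, and it has $L^2$ norm at most $e^{3s}$ because $\tau\le3a_y$. Any $f$ satisfies $\|f\|_\infty\le\|f\|+2\Lip(f)$, so
\[ \|G_s\|_\infty\le2e^{-\rho s}\Lip(g)+e^{3s}\|g\| .\]
Also by \eqref{e:lip}, the upper derivative of $\Lip(G_s)$ is at most $-\rho\Lip(G_s)+3\|G_s\|_\infty$. Integrating,
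\begin{equation}\label{e:DF}
\|G_s\|_*\le(3+6s)e^{-\rho s}\|g\|_*+2e^{3s}\|g\| .
\end{equation}
Choose $s_0=\frac{C'}\rho\log\frac2\rho$, with $C'$ absolute, so that $(3+6s_0)e^{-2\rho s_0/3}\le\frac12$. Then $b_j=e^{ajs_0}\|g_{js_0}\|_*$ satisfies $b_{j+1}\le\frac12b_j+2e^{4s_0}B$. Iterate this, and use \eqref{e:DF} once more for intermediate times.
\end{proof}

In regime (I) we also need explicit constants. For these we use the submultiplicative norm $\fw f=\sum_S|f[S]|$. Set
\[ \alpha_0=\fw{T_0},\qquad\alpha_1=\sum_S|S||T_0[S]|,\qquad\kappa=\sum_{|S|\ge3}|S||T_0[S]|,\qquad\rho_3=3-2\alpha_0-\alpha_1 .\]
Only sets of odd size $j$ occur in $T_0$, and then $T_0[S]$ is $\beta^j$ times an average of $\tanh^{(j)}$. As $\sech^2$ has a positive Fourier transform, $|\tanh^{(j)}|\le\tan^{(j)}(0)$. Thus $\alpha_0\le\tan b$, $\kappa\le b\tan^2b$ and $\alpha_1\le b+\kappa$. When $d=2$ we have the better bounds $\kappa\le24\beta^3$ and $\alpha_0\le b+\kappa/3$. Since $\lambda_n\le1-0.928b$, in regime (I)
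\begin{align}
&\alpha_0\le1.057b,&&\alpha_1\le1.179b,&&\kappa\le0.179b,&&\rho_3-\lambda_n\ge1.054&&(d\ge2),\label{e:num}\\
&\alpha_0\le1.02b,&&\alpha_1\le1.06b,&&\kappa\le0.06b,&&\rho_3-\lambda_n\ge1.13&&(d=2).\label{e:num2}
\end{align}
In particular $\rho_3\ge1.68>1+\alpha_1$.

\section{Upper bounds}

We first prove Proposition~\ref{p:even}. Assume $\delta\le1$, and suppose for contradiction that $F\ne0$ is real, even and translation invariant, with $HF=\mu F$ and $0<\mu\le2\lambda_n-\delta$. Write $\nu(f)=\pi(Ff)$. By \eqref{e:gamma}, the derivative of $e^{\mu s}\nu(P_sf_1P_sf_2)$ is $-2e^{\mu s}\nu(\Gamma(P_sf_1,P_sf_2))$. Since $\mu<2\lambda_n$, all $f_1,f_2$ of mean zero satisfy
\begin{equation}\label{e:prod}
\nu(f_1f_2)=2\int_0^\infty e^{\mu s}\,\nu\big(\Gamma(P_sf_1,P_sf_2)\big)\,ds .
\end{equation}

\subsection{Even eigenfunctions in regime (I)}
The idea is that, by \eqref{e:prod}, $\nu(\sigma_0\sigma_v)$ is close to a multiple of a Green function, although it vanishes at $v=0$. For a scalar function $z_s$ of time, put $\tn z^2=2\int_0^\infty e^{\mu s}|z_s|^2ds$. Let $g_s=\partial_0P_s\hat\sigma_k=e^{-s\cH_k}1$.

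\begin{lemma}\label{l:res}
In regime {\rm(I)}, $\tn{\,\|g\|\,}^2\le[0.92\,b\,(u+\delta)]^{-1}$.
\end{lemma}

\begin{proof}
The left side is $\langle1,(\cH_k-\frac\mu2)^{-1}1\rangle$. Its reciprocal is the minimum of $\langle f,(\cH_k-\frac\mu2)f\rangle$ over even $f$ of mean $1$. On even mean-zero functions, the quadratic form of $\cH_k-\lambda_n$ is at least $1.7\rho-\Delta\ge0.99$. So the ground state $\phi=1+\Pi\phi$ of $\cH_0$ has $\|\Pi\phi\|\le\Delta/0.99$.

Let $V=\cH_k-\cH_0=\sum_y(1-e^{ik\cdot y})A_y$. By the lattice symmetry of $\phi$,
\[ \langle\phi,V\phi\rangle=u\langle\phi,A\phi\rangle\ge u(1-\lambda_n)\ge u(\gamma-\Delta).\]
Also $\|\Pi V\phi\|\le\sqrt{2u}\,(\Delta+\gamma\|\Pi\phi\|)\le1.41\sqrt{2u}\,\Delta$. Write $f=\phi+f'$, where $f'$ has mean zero, and complete the square:
\[ \langle f,(\cH_k-\lambda_n)f\rangle\ge\langle\phi,V\phi\rangle-\|\Pi V\phi\|^2/0.99\ge u(\gamma-\Delta-4.02\Delta^2)\ge0.92\,bu .\]
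Finally $(\lambda_n-\frac\mu2)\|f\|^2\ge\frac\delta2\ge0.92\,b\delta$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:even} in regime (I)}]
Normalize $F$ so that $\max_S|\nu(\sigma_S)|=1$. Then $|\nu(f)|\le\fw f$. We have
\[ (|S|-\mu)\,\nu(\sigma_S)=\sum_{v\in S}\nu(T_v\sigma_{S\setminus v}),\]
so a maximizing set satisfies $|S|(1-\alpha_0)\le\mu<2$. Its size is even and nonzero, hence equal to $2$. Thus $W(v)=\nu(\sigma_0\sigma_v)$ satisfies
\begin{equation}\label{e:W}
W(0)=0,\qquad\max_v|W(v)|=1 .
\end{equation}
Applying \eqref{e:prod} to $\hat\sigma_k$ and $\hat\sigma_{-k}$ gives
\begin{equation}\label{e:What}
\widehat W(k):=\sum_ve^{ik\cdot v}W(v)=2\int_0^\infty e^{\mu s}\,\nu(c_0|g_s|^2)\,ds .
\end{equation}

Let $f^\circ=f|_{\sigma_0=0}$. The product rule in Lemma~\ref{l:grad}, now used with $m=0$, shows that $\frac d{ds}g_s=-\cG_kg_s$, where
\[ \cG_kg=g+\sum_{z\ne0}(\sigma_z-T_z^\circ)\partial_zg-\sum_{y\sim0}e^{ik\cdot y}a_y(U_yg)^\circ .\]
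Here $D\fw{a_y}=\alpha_1$. The nonconstant terms of $a_y$ contribute $\kappa$ to this, and its constant term contributes at most $b$. For a monomial of degree $j\ge2$,
\begin{equation}\label{e:mono}
\fw{\cG_k\sigma_S-(1+j)\sigma_S}\le j\alpha_0+\alpha_1\le1+j-\rho_3 .
\end{equation}
Write $g_s=m_s+r_s$, where $m_s=g_s[\emptyset]$. Then $r_0=0$, and by \eqref{e:mono} the upper derivative of $\fw{r_s}$ is at most $-\rho_3\fw{r_s}+\kappa|m_s|$. Abbreviate $\tn r=\tn{\,\fw r}$. Young's inequality gives
\begin{equation}\label{e:young}
\tn r\le\frac\kappa{\rho_3-\lambda_n}\tn m,\qquad\text{while}\qquad\tn m\le\tn{\,\|g\|\,}+\tn r .
\end{equation}

Put $\Lambda(k)=\tn m^2$. We will write $\widehat W=\alpha\Lambda+R$ for a suitable constant $\alpha$. Fix $v\ne0$, and let $\vartheta\in[-1,1]$ be the mean of $\cos(k\cdot v)$ under the probability measure proportional to $\Lambda$. Since $\sum_k\widehat W(k)=NW(0)=0$,
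\begin{equation}\label{e:cancel}
W(v)=\frac1N\sum_k\widehat W(k)\big(\cos(k\cdot v)-\vartheta\big)=\frac1N\sum_kR(k)\big(\cos(k\cdot v)-\vartheta\big).
\end{equation}

\smallskip\noindent\emph{The case $d\ge3$.} Take $\alpha=\nu(c_0)$. By \eqref{e:num}, \eqref{e:young} and Lemma~\ref{l:res},
\[ \tn r\le0.17\,b\tn m\le0.068\tn m,\qquad\Lambda\le\frac{1.252}{b(u+\delta)}.\]
By \eqref{e:What}, $|R|\le(1+\alpha_0)(2\tn m\tn r+\tn r^2)\le0.501\,b\Lambda$. The variance of a cosine is at most $1$, so \eqref{e:cancel} gives
\[ |W(v)|\le0.501\cdot1.252\cdot\frac1N\sum_k\frac1{u+\delta}.\]
The limit of the last average is at most the Green function at the origin of simple random walk on $\Z^d$. By Jensen's inequality this decreases with $d$, and it equals $1.516\ldots$ for $d=3$~\cite{Wa}. So $|W(v)|\le0.96$ for large $n$, contradicting \eqref{e:W}.

\smallskip\noindent\emph{The case $d=2$.} Now $1/u$ is not integrable, and we have to subtract the exact ground state. Apply the differential inequality above to $\partial_0P_s\psi_0$. It shows that $\partial_0\psi_0$ is a multiple of a real function $g^*=1+r^*$ with $r^*[\emptyset]=0$ and
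\[ \fw{r^*}\le\kappa/1.13\le0.054\,b\le0.022 .\]
Likewise \eqref{e:num2}, \eqref{e:young} and Lemma~\ref{l:res} give $\tn m\le1.07/\sqrt{b(u+\delta)}$.

The map $\tilde\Pi g=g-g[\emptyset]g^*$ fixes the nonconstant monomials and sends $1$ to $-r^*$. So it is a contraction for $\fw\cdot$. Put $\tilde r_s=\tilde\Pi g_s$, so that $g_s=m_sg^*+\tilde r_s$. Since $\cG_0g^*=\lambda_ng^*$,
\[ \tilde r_0=-r^*,\qquad\tfrac d{ds}\tilde r_s=-\tilde\Pi\cG_k\tilde r_s-m_s\tilde\Pi(\cG_k-\cG_0)g^* .\]
The source term satisfies
\[ \fw{\tilde\Pi(\cG_k-\cG_0)g^*}\le\sqrt{2u}\,\big(\kappa+(b+\alpha_1)\fw{r^*}\big)\le0.105\,b\sqrt{2u}.\]
By \eqref{e:mono} and Young's inequality,
\[ \tn{\tilde r}\le\frac{0.054\,b}{\sqrt{1.13}}+\frac{0.105\,b\sqrt{2u}}{1.13}\tn m\le0.173\sqrt b .\]
With $\alpha=\nu(c_0(g^*)^2)$ we therefore get
\[ |R|\le1.408\big(2\cdot1.022\,\tn m\tn{\tilde r}+\tn{\tilde r}^2\big)\le0.54\,(u+\delta)^{-1/2}+0.02 .\]
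Insert this in \eqref{e:cancel}. The resulting bound is convex in $\vartheta$, so it is largest at $\vartheta=\pm1$. Expand $(1-z)^{-1/2}=\sum_j\eta_jz^j$, where $\eta_j=\binom{2j}j4^{-j}\le(\pi j)^{-1/2}$, at $z=(1-u)/(1+\delta)$. The terms with $j\ge n/2$ contribute $o(1)$. Hence, uniformly in $v\in(-n/2,n/2]^2\setminus\{0\}$,
\[ |W(v)|\le0.54\sum_{j\ge0}\eta_j\big(p_j(0)+p_j(v)\big)+0.02+o(1),\]
where $p_j$ is the law of simple random walk on $\Z^2$. In diagonal coordinates this walk is a pair of independent one-dimensional walks, so $p_{2i-1}$ and $p_{2i}$ are bounded by $\eta_i^2$. Now
\[ \sum_{i\ge1}\eta_{2i}\eta_i^2\le\frac3{32}+\frac1{\sqrt2\,\pi^{3/2}}\sum_{i\ge2}i^{-3/2}<0.3,\qquad\eta_{2i-1}\le\tfrac43\eta_{2i},\]
and only one parity of $j$ contributes at any given site. Thus $\sum_j\eta_jp_j(0)\le1.3$ and $\sum_j\eta_jp_j(v)\le0.4$. So $|W(v)|\le0.94$ for large $n$, again contradicting \eqref{e:W}.
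\end{proof}

\subsection{Even eigenfunctions in regime (II)}
Here the gradient of $F$ has to be concentrated on slow modes, and there are too few of those to carry it. All constants in this subsection are absolute.

\begin{lemma}\label{l:disp}
In regime {\rm(II)}, $\omega(k)\ge\lambda_n+\frac13\min\{u,\rho\}$.
\end{lemma}

\begin{proof}
Let $\phi$ be the unit ground state of $\cH_0$, let $\gamma_0=\langle\phi,A\phi\rangle\ge\gamma-\Delta$, and let $V=\cH_k-\cH_0$. By symmetry $\langle\phi,V\phi\rangle=u\gamma_0$. The component of $A_y\phi$ orthogonal to $\phi$ has squared norm at most $\tau^2-(\gamma_0/D)^2\le2\Delta/D^2$. So the corresponding component of $V\phi$ has norm at most $2\sqrt{u\Delta}$.

By \eqref{e:second}, $1.7\rho\|\Pi\phi\|^2\le\Delta$. Hence, by \eqref{e:second} again, every even $f\perp\phi$ has $\langle f,(\cH_k-\lambda_n)f\rangle\ge(1.7\rho-2\Delta)\|f\|^2\ge\rho\|f\|^2$. The quadratic form of $\cH_k-\lambda_n$ at $z\phi+f$ is therefore at least
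\[ u\gamma_0|z|^2-4\sqrt{u\Delta}\,|z|\|f\|+\rho\|f\|^2\ge u\Big(\gamma_0-\frac{8\Delta}\rho\Big)|z|^2+\frac\rho2\|f\|^2 ,\]
and $\gamma_0-8\Delta/\rho\ge\frac13$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:even} in regime (II)}]
Normalize $F$ so that $g=\partial_0F$ has $\|g\|=1$. By \eqref{e:ibp} and \eqref{e:2rho},
\begin{equation}\label{e:nulip}
|\nu(f)|=\mu^{-1}|\pi(FHf)|\le\Lip(f)/\rho .
\end{equation}
Since $\cH_0g=\mu g$, we have $\langle g,Kg\rangle\le\mu-\rho\le\rho+2\Delta$. By \eqref{e:comp}, $\cE(wg)\le1.01\rho$. The function $wg$ is odd and has unit norm, so its spectral measure is a probability measure on $[\rho,\infty)$. At least half of its mass therefore lies in $[\rho,1.02\rho]$. That is,
\begin{equation}\label{e:half}
\sum_{k:\ \omega(k)\le1.02\rho}|\pi(wg\psi_k)|^2\ge\tfrac12 .
\end{equation}
By Lemma~\ref{l:disp}, each $k$ in this sum has $u\le0.06\rho$ and $2\omega(k)-\mu\ge\frac23(u+\delta)$.

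Let $\xi=(\sigma_0-T_0)\cosh h_0=\sigma_0\cosh h_0-\sinh h_0$. The conditional expectation of $\psi_k$ given the spins other than $\sigma_0$ is $\psi_k-(\sigma_0-T_0)\partial_0\psi_k$. So \eqref{e:ibp} gives
\begin{equation}\label{e:pair}
Z^{1/2}\pi(wg\psi_k)=\nu(\xi\psi_k)-\nu\big(\xi(\sigma_0-T_0)\partial_0\psi_k\big).
\end{equation}
Put $\xi'=\partial_0\sum_ve^{-ik\cdot v}U_v\xi$, an even function. By \eqref{e:prod} and translation invariance,
\begin{equation}\label{e:pair2}
\nu(\xi\psi_k)=2\int_0^\infty e^{(\mu-\omega(k))s}\,\nu\big(c_0\cdot e^{-s\cH_{-k}}\xi'\cdot\partial_0\psi_k\big)\,ds .
\end{equation}
Each derivative of $\xi$ in a neighbor of $0$ produces a factor $O(\beta)$. Hence $\xi$, $\xi'$, $c_0$ and $\sigma_0-T_0$ all have $\|\cdot\|_*\le C$. Also $NZ\|\partial_0\psi_k\|^2=\omega(k)\le1$. Lemma~\ref{l:unif} with $J=1$ and $a=\omega(k)=\omega(-k)$ now gives
\[ \|e^{-s\cH_{-k}}\xi'\|_*\le CMe^{-\omega(k)s},\qquad\|\partial_0\psi_k\|_*\le CMN^{-1/2},\]
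where for the second bound we let $s\to\infty$ in the lemma. By \eqref{e:nulip}, \eqref{e:pair} and \eqref{e:pair2},
\[ |\pi(wg\psi_k)|^2\le\frac{CM^4}{\rho^2N(u+\delta)^2}.\]

On $[-\pi,\pi]^d$ we have $u\ge2|k|^2/(\pi^2d)$, and a ball of radius $R$ has volume at most $(2\pi eR^2/d)^{d/2}$. So the set $\{u\le z\}$ has normalized volume at most $(3z)^{d/2}$. By a dyadic decomposition, the normalized integral of $u^{-2}$ over $\{u\le0.06\rho\}$ is at most $C\rho^{-2}(\rho/2)^{d/2}$. For large $n$, the left side of \eqref{e:half} is therefore at most
\[ CM^4\rho^{-4}(\rho/2)^{d/2}\le(2/\rho)^{C'/\rho-d/2}.\]
Since $d\ge C_0/\rho$, this is less than $\frac12$ when $C_0$ is large. This contradicts \eqref{e:half}.
\end{proof}

\subsection{Update support and local $L^2$ distance}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:main}, upper bound}]
Fix $0<a<\min\{\hat\lambda,2\lambda\}$ and $\delta>0$. Put
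\[ t=\frac{1+\delta}{2a}\log N,\qquad s=\delta\log n,\qquad\ell=\lceil\log^2n\rceil,\qquad L=4\ell^2 .\]
It suffices to show that the distance to equilibrium at time $t+s$ tends to $0$.

First consider the dynamics on $\T_L$ from the checkerboard. Its density is invariant under a unit shift composed with the spin flip. So the even part of the density is translation invariant, and the odd part has momentum $k_\star$. By Proposition~\ref{p:even} and Lemma~\ref{l:band}, all nonzero eigenvalues on these two spaces are at least $a$. By \eqref{e:hyper}, the squared $L^2$ distance to equilibrium at time $t$ is at most
\begin{equation}\label{e:chi}
4e^{-2a(t-s_L)}=o(1/N).
\end{equation}

Now return to $\T_n$ and reveal the updates in $(t,t+s]$. Let $\mathcal S$ be the set of sites $v$ at which the chains from all-plus and all-minus disagree after applying only the revealed updates within distance $\ell$ of $v$. By monotonicity and \eqref{e:speed}, with probability $1-o(1)$ the map $X_t\mapsto X_{t+s}$ depends only on the spins within distance $\ell+1$ of $\mathcal S$.

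The events $\{v\in\mathcal S\}$ have probability at most $2n^{-\rho\delta}$, and they are independent for sites that are pairwise more than $2\ell$ apart. Fix an integer $j>2d/(\rho\delta)$. By a union bound, with probability $1-o(1)$ no ball of radius $\ell^2$ contains $j$ such sites of $\mathcal S$. Join two sites of $\mathcal S$ if their distance is at most $10\ell$. On this event every component has diameter at most $\ell^2$. The $(\ell+1)$-neighborhoods $V_i$ of the components are at mutual distance at least $7\ell$.

The revealed updates are independent of $X_t$, and applying them to an independent sample of $\pi$ gives a sample of $\pi$. Therefore
\[ \|\P_{x^\alt}(X_{t+s}\in\cdot)-\pi\|_\tv\le o(1)+\max_{(V_i)}\big\|\P_{x^\alt}(X_t(\cup_iV_i)\in\cdot)-\pi|_{\cup_iV_i}\big\|_\tv ,\]
where the maximum is over deterministic families as above. By \eqref{e:speed}, up to a total error $o(1)$ each $X_t(V_i)$ can be generated from the updates in the $\ell$-neighborhood of $V_i$. These neighborhoods are disjoint, and each embeds in $\T_L$ with its checkerboard coloring. So the first law is within $o(1)$ of the product of the corresponding marginals on $\T_L$. The same holds for $\pi$, as one sees by running the dynamics from all-plus for time $C\log n$ and using contraction. By \eqref{e:chi}, the squared $L^2$ distance between the two products is at most $(1+o(1/N))^N-1=o(1)$.
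\end{proof}

\section{Lower bounds}

Both lower bounds use the following consequence of being even partly mixed.

\begin{lemma}\label{l:test}
If $\|\P_x(X_t\in\cdot)-\pi\|_\tv\le\epsilon<1$, then every real $f$ satisfies
\[ \sum_v\big(P_tU_vf(x)-\pi(f)\big)^2\le\frac{16\Lip(f)^2}{\rho(1-\epsilon)}.\]
\end{lemma}

\begin{proof}
Let $m_v=P_tU_vf(x)-\pi(f)$ and $G=\sum_vm_vU_vf$. The means of $G$ under the two laws differ by $\|m\|_2^2$. By \eqref{e:var} and Young's inequality, both variances are at most $\frac2\rho\Lip(f)^2\|m\|_2^2$. Apply Chebyshev's inequality at the midpoint of the two means.
\end{proof}

\subsection{One-particle test functions}
We show that every configuration has a large projection on the band.

\begin{lemma}\label{l:psi}
In regime {\rm(I)}, the span $\mathcal V$ of the $\psi_k$ contains a real function $\psi$ with $\|\psi-\sigma_0\|_\infty\le\frac13$ and $\Lip(\psi)\le2$.
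\end{lemma}

\begin{proof}
For odd $f$ let
\[ \Phi_1(f)=\sum_{|S|=1}|f[S]|,\qquad\Phi_3(f)=\sum_{|S|\ge3}|S||f[S]|,\qquad\Phi=\Phi_3-\Phi_1 .\]
We have $H\sigma_S=|S|\sigma_S-\sum_{v\in S}T_v\sigma_{S\setminus v}$. In the norm $\Phi_1+\Phi_3$, the last sum is at most $|S|((|S|-1)\alpha_0+\alpha_1)$. So along $P_tf$ the upper derivative of $\Phi$ is at most
\[ -\rho_3\Phi_3+(1+\alpha_1)\Phi_1\le-\rho_3\Phi .\]
Hence $\Phi(f)\le e^{-\rho_3t}\Phi(e^{tH}f)$. On $\mathcal V$ all eigenvalues are at most $1.4<\rho_3$, and letting $t\to\infty$ gives $\Phi_3\le\Phi_1$ there. Thus taking the linear part is injective on $\mathcal V$. As $\dim\mathcal V=N$, there is a unique $\psi\in\mathcal V$ with linear part $\sigma_0$. It is real because $\mathcal V$ is closed under conjugation, and $\Phi_3(\psi)\le1$ gives both bounds.
\end{proof}

Given $x$, let $m(v)=U_v\psi(x)$, so that $|m(v)-x(v)|\le\frac13$. The function $\sum_ve^{ik\cdot v}U_v\psi$ is a multiple of $\psi_k$. By Parseval's identity and \eqref{e:top}, in regime (I)
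\begin{equation}\label{e:pars}
\sum_v\big(P_tU_v\psi(x)\big)^2=\frac1N\sum_ke^{-2\omega(k)t}|\widehat m(k)|^2\ge\tfrac49Ne^{-2\omega(k_\star)t}.
\end{equation}
Since $\pi(\psi)=0$, Lemma~\ref{l:test} gives
\begin{equation}\label{e:lb1}
\min_x\tmix^x(\epsilon)\ge\frac{\log N}{2\omega(k_\star)}-C .
\end{equation}

\subsection{Covariance test functions}

\begin{lemma}\label{l:lb2}
In both regimes, $\min_x\tmix^x(\epsilon)\ge\frac{1-o(1)}{4\lambda}\log N$.
\end{lemma}

Suppose not. Then there is $\mu>2\lambda$ such that, for infinitely many $n$, some $x$ is within distance $\epsilon$ of equilibrium at time $t=\lfloor\frac1{2\mu}\log N\rfloor$. We work with these $n,x,t$ until the lemma is proved. Put
\[ \nu_s(f)=\frac1N\sum_vP_sU_vf(x)-\pi(f).\]
By Lemma~\ref{l:test},
\begin{equation}\label{e:nut}
|\nu_t(f)|\le Ce^{-\mu t}\Lip(f).
\end{equation}
We first show that this rate of decay must already hold at earlier times.

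\begin{lemma}\label{l:early}
If $f$ depends only on the spins within distance $t^2$ of $0$, then $|\nu_s(f)|\le t^Ce^{-\mu s}\|f\|_\infty$ for all $0\le s\le t$.
\end{lemma}

\begin{proof}
Assume $\|f\|_\infty=1$, and let $L=4t^5$, so that $s_L=O(\log t)$. The claim is trivial for $s\le s_L$. Otherwise write $s=j+s'$, with $j\geq0$ an integer and $s_L\le s'<s_L+1$. The function
\[ \varphi(z)=\frac{z^j}{z^t+e^{-\mu t}} \]
is at most $e^{\mu(t-j)}$ on $[0,1]$. Its poles are at distance at least $2c/t$ from $[0,1]$, so $|\varphi|\le(Ct)^t$ within distance $c/t$ of that interval. By Bernstein's approximation theorem, there is a polynomial $p$ of degree $t^3$ with $|p-\varphi|\le e^{-c't^2}$ on $[0,1]$. The moduli of its coefficients sum to at most $e^{Ct^3}$. Let $q(z)=z^j-(z^t+e^{-\mu t})p(z)$. Then
\[ P_sf=(P_t+e^{-\mu t})f_1+f_2,\qquad f_1=P_{s'}p(P_1)f,\quad f_2=P_{s'}q(P_1)f .\]
Both $f_1$ and $f_2$ are combinations of functions $P_{s''}f$ with $s''\le2t^3$, with total weight at most $e^{Ct^3}$. By \eqref{e:speed}, up to a uniform error $e^{-t^4}$ they depend only on the spins within distance $t^5$ of $0$, and they agree with the same expressions computed on $\T_L$. There, the spectral theorem and \eqref{e:hyper} apply. Hence $\|f_1\|_\infty\le3e^{\mu(t-j)}$ and $\|f_2\|_\infty\le5e^{-c't^2}$. Finally,
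\[ \nu_s(f)=\nu_t(f_1)+e^{-\mu t}\nu_0(f_1)+\nu_0(f_2).\]
Apply \eqref{e:nut} to the local approximation of $f_1$ in the first term, and bound the other two terms by sup norms.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{l:lb2}}]
Take $k=(\zeta,\dots,\zeta)$, with $\zeta$ in the rectangle
\[ \mathcal R=\big\{|\operatorname{Re}\zeta|\le\delta_0,\ \gamma\cosh(\operatorname{Im}\zeta)\le\tfrac54\big\}.\]
Here $\delta_0>0$ is small and does not depend on $n$. We have $J=\cosh(\operatorname{Im}\zeta)$. Write $\cH_\zeta$ for $\cH_k$, and let $g_{\zeta,s}=e^{-s\cH_\zeta}1$.

\smallskip\noindent\emph{Step 1: continuing the band.} Let $\cH'$ act as $1-\gamma J$ on the constants and as $\Pi\cH_\zeta\Pi$ on the mean-zero functions. By Lemma~\ref{l:grad}, the numerical range of the second block lies in $\{\operatorname{Re}z\ge1-\gamma J+\rho,\ |\operatorname{Im}z|\le\frac54\}$. We have $\|\cH_\zeta1-(1-\gamma\cos\zeta)\|\le\Delta J$, and similarly for the adjoint. So, by Lemma~\ref{l:small},
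\[ \|\cH_\zeta-\cH'\|\le\sqrt2\,\Delta J+C\delta_0\le0.23\rho .\]
Consequently $\cH_\zeta$ has exactly one eigenvalue $\omega=\omega(\zeta)$ within $0.23\rho$ of $1-\gamma J$, and the rest of its spectrum has real part at least $1-\gamma J+0.77\rho$. This eigenvalue is simple, so it and its spectral projection $\mathcal P_\zeta$ are analytic in $\zeta$. By reflection, $\omega(-\zeta)=\omega(\zeta)$. Integrating the resolvent along the boundary of $\{\operatorname{Re}z\ge1-\gamma J+\frac\rho2,\ |\operatorname{Im}z|\le3\}$ gives, uniformly in $n$ and $\zeta$,
\begin{equation}\label{e:semi}
e^{-s\cH_\zeta}=e^{-\omega s}\big(\mathcal P_\zeta+O(e^{-\rho s/4})\big).
\end{equation}
The right and left eigenvectors are each of the form $1+r$, where $r$ has mean zero and $\|r\|\le0.23/0.77<\frac13$. Hence $\mathcal P_\zeta$ is bounded, and
\[ B(\zeta):=Z\langle1,\mathcal P_\zeta1\rangle\quad\text{satisfies}\quad|B(\zeta)|\ge\tfrac14 .\]

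On the imaginary axis $\omega$ is real. It equals $\lambda_n>0$ at $0$, and it is negative where $\gamma J=1.24$. So $\omega(i\eta_*)=0$ for some $\eta_*>0$ with $\gamma\cosh\eta_*\le1.24$.

Expanding in powers of the $A_y$ shows that $\langle1,g_{i\eta,s}\rangle$ is a nonnegative combination of the functions $e^{j\eta}$, $j\in\Z$. It is even in $\eta$, so it is smallest at $\eta=0$. By \eqref{e:semi}, $\omega(i\eta)\le\lambda_n$. The derivative of $\omega$ is the trace of $\mathcal P_\zeta\frac d{d\zeta}\cH_\zeta$, which is bounded. After decreasing $\delta_0$ we therefore have
\begin{equation}\label{e:reomega}
2\operatorname{Re}\omega\le\mu-c\quad\text{on }\mathcal R .
\end{equation}

\smallskip\noindent\emph{Step 2: an analytic function of polynomial size.} Define
\[ \Xi(\zeta)=2e^{2\omega t}\int_0^t\nu_{t-s}\big(c_0\,g_{\zeta,s}\,g_{-\zeta,s}\big)\,ds .\]
By \eqref{e:semi} and Lemma~\ref{l:unif}, $\|g_{\pm\zeta,s}\|_\infty\le C|e^{-\omega s}|$. By \eqref{e:dob} and the finite range of the updates, $\sum_ve^{|v|}\|\partial_vg_{\pm\zeta,s}\|_\infty\le e^{Cs}$. So, at a cost of $e^{Ct-t^2}$, we may freeze the spins beyond distance $t^2$. Lemma~\ref{l:early} and \eqref{e:reomega} then give
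\[ |\Xi(\zeta)|\le1+t^C\int_0^te^{(2\operatorname{Re}\omega-\mu)(t-s)}ds\le t^{C'}\qquad(\zeta\in\mathcal R).\]

\smallskip\noindent\emph{Step 3: real momenta.} Let $\zeta\in\frac{2\pi}n\Z\cap\mathcal R$, and put
\[ Y=\tfrac1N\var_x\hat\sigma_k(X_t)-\tfrac1N\var_\pi\hat\sigma_k .\]
We evaluate $Y$ in two ways. First, by \eqref{e:var}, its limit as $t\to\infty$, and \eqref{e:semi},
\[ Y=e^{-2\omega t}\,\Xi-2Z\int_t^\infty\|g_{\zeta,s}\|^2ds=e^{-2\omega t}\Big(\Xi-\frac B\omega+O(e^{-ct})\Big).\]
Second, with $m_v=\E_xX_t(v)$, for each site $z$ we have
\[ \frac1N\sum_v\Cov_x\big(X_t(v),X_t(v+z)\big)-\pi(\sigma_0\sigma_z)=\nu_t(\sigma_0\sigma_z)-\frac1N\sum_vm_vm_{v+z}.\]
By Lemma~\ref{l:test} this is $O(e^{-\mu t})$. It is also $O(e^{-c|z|})$, by the decay of covariances. Its Fourier transform in $z$ is $Y$, so $|Y|\le t^Ce^{-\mu t}$.

By \eqref{e:reomega}, the analytic function $\Theta=\omega\,\Xi-B$ is therefore $O(e^{-ct})$ at these points, and by Step 2 it is at most $t^C$ on $\mathcal R$. The points have spacing $2\pi/n=O(e^{-ct})$. By Cauchy's estimate, $\Theta=O(e^{-c't})$ on the whole segment $[-\frac{\delta_0}2,\frac{\delta_0}2]$. The harmonic measure of this segment in the slit rectangle, seen from $i\eta_*$, is bounded below uniformly in $n$. Since $\log|\Theta|$ is subharmonic, $\Theta(i\eta_*)\to0$. But $\omega(i\eta_*)=0$, so $|\Theta(i\eta_*)|=|B(i\eta_*)|\ge\frac14$. This is a contradiction.
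\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:main}, lower bound and part (iii)}]
In regime (I), \eqref{e:lb1} and Lemmas~\ref{l:band} and~\ref{l:lb2} give $\min_x\tmix^x(\epsilon)\ge(1-o(1))t_\star$. In regime (II) we have $\hat\lambda>2\lambda$, so Lemma~\ref{l:lb2} suffices. With the upper bound, this proves (i) and (ii).

In regime (I), Lemmas~\ref{l:small} and~\ref{l:band} give
\[ 1-\gamma\le\lambda\le1-0.93\gamma,\qquad1+0.93\gamma\le\hat\lambda\le1+\gamma .\]
This yields the two comparisons in (iii). Finally, suppose $\hat\lambda\le2\lambda$, which forces regime (I). Let $x\ne\pm x^\alt$ have a fixed period. The function $m$ in \eqref{e:pars} has the same period. It has the same sign, and modulus at least $\frac23$, at both ends of a positive fraction of the edges. So its $\ell^2$ distance from the multiples of $x^\alt$ is at least $c\sqrt N$. Thus $|\widehat m(k)|\ge cN$ for some $k$ in a fixed finite set that does not contain $k_\star$. By \eqref{e:top}, the left side of \eqref{e:pars} is at least $cNe^{-2(\omega(k_\star)-c)t}$, and Lemma~\ref{l:test} completes the proof.
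\end{proof}

\end{document}
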